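\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label=\normalfont(\alph*),leftmargin=25pt}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Db}{\operatorname{D}^{\rm b}}
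\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title{A Torelli theorem for phantom categories on Dolgachev surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Lee found a phantom category on general Dolgachev surfaces of type $(2,3)$. Although its Grothendieck group and Hochschild homology vanish, we prove that this category determines the very general such surface up to isomorphism. The proof attaches to a smooth proper dg category a quotient of the category of its Serre-twisted endomorphisms, and recovers the points of the surface inside this quotient. The method applies to Dolgachev surfaces of all types, and to canonically polarized varieties of any dimension at least two. For example, such a variety with exceptional structure sheaf is determined by the orthogonal complement of that sheaf.
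\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

By Bondal and Orlov \cite{BO}, a smooth projective variety $X$ with ample canonical class can be reconstructed from $\Db(X)$. By Bridgeland and Maciocia \cite{BM}, a minimal elliptic surface of Kodaira dimension one can be reconstructed up to passing to certain relative Jacobians. If $X$ has an exceptional collection $E_1,\ldots,E_r$, then
\[
\Db(X)=\langle \cA,E_1,\ldots,E_r\rangle ,
\]
and one may ask how much of $X$ survives in the complement $\cA$. The question is sharpest when the collection has maximal length. Then the Hochschild homology of $\cA$ is zero, and Hodge theory gives no information about it. Nonzero complements of this kind were found on several surfaces of general type \cite{BGS,AO,GS,GKMS}. \emph{Phantoms}, for which $K_0$ vanishes as well, were constructed on products of surfaces \cite{GO}, on Barlow surfaces \cite{BGKS}, on Dolgachev surfaces of type $(2,3)$ \cite{CL}, and on rational surfaces \cite{Kr}.

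There is infinitesimal evidence that these categories remember the surface. Kuznetsov's theory of heights \cite{Ku} shows in many cases that $\cA$ and $X$ have the same Hochschild cohomology in low degrees; Cho and Lee \cite{CL} applied it to their phantom. Ma, Xiong and Yang \cite{MXY} use Hochschild cohomology to tell apart countably many phantoms on one rational surface. Projections of skyscraper sheaves to $\cA$ are studied by Mattoo \cite{Ma} and by Lin and Zhang \cite{LZ}. Global Torelli theorems are known for complements with nonzero Hochschild homology, for instance on Enriques surfaces \cite{LNSZ} and quartic del Pezzo surfaces \cite{El}. In this paper we prove a global Torelli theorem for the phantoms of Cho and Lee. It is a case of a general reconstruction theorem for complements of exceptional collections.

The obstacle is that the Serre functor of $\cA$ does not fix the projection of a point, so the argument of \cite{BO} cannot start. What remains is a morphism from the shifted Serre twist of this projection to the projection itself. Our plan is the following.
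\begin{center}
Consider all objects of $\cA$ equipped with such a morphism, discard those for which it is zero, and find the points of $X$ in what is left.
\end{center}
The construction is modelled on the spectral correspondence for Higgs sheaves, and is related to Keller's Calabi--Yau completions \cite{Ke}. The estimates for morphisms in the quotient are in the spirit of \cite{Ku,LZ}.

\subsection*{Notations and Conventions}
Unless stated otherwise, $X$ and $Y$ are smooth connected projective complex varieties, and $K=K_X$. We often extend scalars to a field $k\supset\C$ without changing the notation. Line bundles are sometimes written additively, and $\Hom^j(F,G)=\Hom(F,G[j])$. An \emph{equivalence} of admissible subcategories means a $\C$-linear equivalence of their natural dg enhancements, that is, an equivalence given by a Fourier--Mukai kernel.

A \emph{Dolgachev surface of type $(m_1,m_2)$} is a minimal elliptic surface $f\colon X\to\P^1$ with $p_g=q=0$ and exactly two multiple fibers, of coprime multiplicities $m_1,m_2\geq2$. We say that it has \emph{irreducible fibers} if every fiber has irreducible support.

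\begin{definition}
A nonempty exceptional collection of vector bundles $E_1,\ldots,E_r$ on $X$ is \emph{separated} if
\[
\Hom(E_i\otimes K^{l},E_j)=0\qquad\text{for all $i,j$ and all $l\geq0$, except when $i=j$ and $l=0$.}
\]
Its \emph{complement} is $\cA_X=\langle E_1,\ldots,E_r\rangle^\perp$.
\end{definition}

\subsection*{Synopsis of the paper}
In Section~\ref{sec:Q} we attach a triangulated category $\cQ(\cA)$, with an action of the scalars, to a smooth proper dg category $\cA$. For $\cA\subset\Db(X)$ we identify it with a subquotient of the derived category of the total space $T$ of $K$. Section~\ref{sec:sep} shows that, for a separated collection, the points of $T$ outside the zero section survive in $\cQ(\cA_X)$ with unchanged $\Ext$ groups in low degrees. It then remains to classify the objects of $\cQ(\cA_X)$ with these $\Ext$ groups. Section~\ref{sec:ample} does this when $K$ is ample.

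\begin{theorem}[$={}$Theorem~\ref{thm:ample}]
Let $X$ have dimension $n\geq2$ and ample canonical class. Let $E_1,\ldots,E_r$ be a separated collection with $\Ext^1(E_i\otimes K^l,E_j)=0$ for all $i,j$ and $l\geq1$. Let $Y$ be an $n$-dimensional variety with a separated collection. If $\cA_Y\simeq\cA_X$, then $Y$ is birational to $X$.
\end{theorem}

This applies to $\O_X^\perp$ whenever $\O_X$ is exceptional, and to the quasi-phantoms of fake projective planes (Corollary~\ref{cor:ample}).

Section~\ref{sec:Dol} treats Dolgachev surfaces. Here $\cQ(\cA_X)$ is larger, because $H^1(X,K^{-l})\neq0$ for large $l$. We use these same cohomology classes to eliminate the unwanted objects.

\begin{theorem}[$={}$Theorem~\ref{thm:Dol}]
Let $X$ be a Dolgachev surface with irreducible fibers. Let $E_1,\ldots,E_r$ be a separated collection of line bundles such that $H^1(E_j-E_i-lK)=0$ for all $l\geq0$ whenever $(K.\,E_j-E_i)<0$. Let $Y$ be a surface with a separated collection. If $\cA_Y\simeq\cA_X$, then $Y$ is birational to a Fourier--Mukai partner of $X$.
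\end{theorem}

In Section~\ref{sec:23} we verify the hypotheses for the collection of \cite{CL}. This uses a statement on rational curves, proved in the appendix.

\begin{theorem}[see Theorem~\ref{thm:phantom} for details]
Let $X$ and $X'$ be very general Dolgachev surfaces of type $(2,3)$, with Cho--Lee phantoms $\cA_X$ and $\cA_{X'}$. If $\cA_X\simeq\cA_{X'}$, then $X\simeq X'$. More generally, any surface on which $\cA_X$ occurs as the complement of a separated collection is birational to $X$.
\end{theorem}

These theorems do not treat arbitrary admissible embeddings of $\cA_X$ into the derived category of another variety. We have also not verified the hypotheses for the phantoms on Barlow surfaces.

\section{Construction of the category $\cQ(\cA)$}\label{sec:Q}

\begin{definition}
Let $\cA$ be a smooth proper dg category over $k$ with Serre functor $S_\cA$. Fix an integer $n$ and put $\Sigma=S_\cA[-n]$. Let $\cH(\cA)$ be the category of pairs $(N,\nu)$ with $N\in\cA$ and $\nu\colon\Sigma N\to N$, formed at the dg level. Let $\cH_0(\cA)$ be the thick subcategory generated by the pairs $(N,0)$. We define
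\[
\cQ(\cA)=\cH(\cA)/\cH_0(\cA).
\]
For $t\in k^\times$, the autoequivalence induced by $(N,\nu)\mapsto(N,t\nu)$ is denoted by $t^*$.
\end{definition}

An equivalence $\cA\simeq\cA'$ induces an equivalence $\cQ(\cA)\simeq\cQ(\cA')$ commuting with every $t^*$. The construction is functorial with respect to embeddings of the base field.

Now let $\Db(X)=\langle\cA,\cB\rangle$ and $n=\dim X$. Let $\pi\colon T\to X$ be the total space of $K$, so that $\pi_*\O_T=\bigoplus_{l\geq0}K^{-l}$. Let $\lambda$ be the tautological section of $\pi^*K$. We identify $X$ with the zero section and write $F|_X$ for the derived restriction. Put
\[
\cT=\{F\in\Db(T): F|_X\in\cB\},
\]
and let $\cC\subset\cT$ be the thick subcategory generated by $\pi^*\cB$.

\begin{proposition}\label{prop:model}
There is an equivalence $\cQ(\cA)\simeq\cT/\cC$, compatible with embeddings of the base field. Under it, $t^*$ is the pull back along the fiberwise multiplication by $t$.
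\end{proposition}

\begin{proof}
Let $\overline T=T\cup X_\infty$ be the $\P^1$-bundle compactifying $T$. By the projective bundle theorem \cite{Or}, $\Db(\overline T)$ is the category of quadruples $(M,N,\mu,\nu)$, where $M,N\in\Db(X)$, $\mu\colon M\to N\otimes K$ and $\nu\colon M\to N$. The restriction of a quadruple to $T$ is
\[
\Cone\bigl(\lambda\nu-\mu\colon\pi^*(M\otimes K^{-1})\to\pi^*N\bigr).
\]
The objects pushed forward from $X_\infty$ are the quadruples $(V\otimes K,V,\mathrm{id},0)$.

Let $\cK$ be the subcategory defined by $\Cone(\mu)\in\cB\otimes K$. It is the preimage of $\cT$. Hence $\cT$ is the quotient of $\cK$ by the thick subcategory generated by the objects pushed forward from $X_\infty$.

By Serre duality, $\Db(X)=\langle\cB\otimes K,\cA\rangle$. For $N\in\cA$, the object $\Sigma N$ is the $\cA$-component of $N\otimes K$ in this decomposition. Therefore $\cH(\cA)$ is the subcategory of $\cK$ defined by $M,N\in\cA$.

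Let $\cK_1$ consist of the quadruples with $M\in\cB\otimes K$ and $N=0$, and $\cK_2$ of those with $M=0$ and $N\in\cB$. Decomposing first $N$ with respect to $\langle\cA,\cB\rangle$, and then $M$ with respect to $\langle\cB\otimes K,\cA\rangle$, gives a semiorthogonal decomposition
\[
\cK=\langle\cK_1,\cH(\cA),\cK_2\rangle .
\]
So $\cH(\cA)\simeq\cK/\langle\cK_1,\cK_2\rangle$. The middle component of $(V\otimes K,V,\mathrm{id},0)$ is the pair $(N,0)$, where $N$ is the $\cA$-component of $V$. Both $\cK_1$ and $\cK_2$ restrict to $\pi^*\cB$ on $T$. Thus $\cQ(\cA)$ and $\cT/\cC$ are quotients of $\cK$ by the same thick subcategory. The last assertion follows from the formula for the restriction to $T$.
\end{proof}

We compute morphisms in the quotient with the following lemma.

\begin{lemma}\label{lem:quot}
Let $\cC$ be a thick subcategory of a triangulated category $\cD$, with a bounded t-structure on $\cC$ whose heart is $\cC^\heartsuit$. Let $F,F'\in\cD$ and $m\in\Z$. Assume that for all $C\in\cC^\heartsuit$,
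\[
\Hom^j(C,F')=0\quad(j<0),\qquad\Hom^j(F,C)=0\quad(j<m).
\]
\begin{enumerate}
\item The map $\Hom^j_\cD(F,F')\to\Hom^j_{\cD/\cC}(F,F')$ is injective for $j\leq m-1$ and bijective for $j\leq m-2$.
\item Suppose that $C\in\cC^\heartsuit$, that $y\colon C\to F'$ is nonzero on every nonzero subobject, and that $x\colon F\to C[m]$ is nonzero with $y[m]\circ x=0$. Then $\Hom^{m-1}_{\cD/\cC}(F,F')\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every morphism $C\to F'$ with $C\in\cC$ factors through $\tau_{\geq0}C$, and $\Hom^j(F,\tau_{\geq0}C)=0$ for $j<m$. A morphism vanishes in $\cD/\cC$ exactly when it factors through an object of $\cC$. This proves injectivity.

A morphism of degree $j$ in the quotient is represented by a morphism $F\to\Cone(C\to F')[j]$, and we may take $C\in\cC^{\geq0}$. The obstruction to lifting it to $F'[j]$ lies in $\Hom^{j+1}(F,C)$. This proves (a).

For (b), put $L=\Cone(y)$. The assumption on $y$ gives $\Hom^j(C',L)=0$ for all $j<0$ and $C'\in\cC^\heartsuit$. Since $y[m]\circ x=0$, the morphism $x$ lifts to a nonzero morphism $F\to L[m-1]$. By (a) it stays nonzero in the quotient, where $L\simeq F'$.
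\end{proof}

Call objects $P_1,\ldots,P_r$ \emph{simple-minded} if $\Hom^j(P_i,P_{i'})=0$ for $j\leq0$, apart from $\End(P_i)=k$. Recall that their extension closure is then the heart of a bounded t-structure on the thick subcategory they generate. This heart has finite length, and its simple objects are the $P_i$ (cf.~\cite[\S1.3]{BBD}, \cite{KY}).

\section{Separated exceptional collections}\label{sec:sep}

Let $E_1,\ldots,E_r$ be a separated collection on $X$. Put $\cB=\langle E_1,\ldots,E_r\rangle$, $\cQ=\cQ(\cA_X)$ and $P_i=\pi^*E_i$. We have
\begin{equation}\label{eq:PP}
\Hom^j(P_i,P_{i'})=\bigoplus_{l\geq0}\Ext^j(E_i\otimes K^l,E_{i'}).
\end{equation}
So the $P_i$ are simple-minded, and so are the $E_i$. In particular, the cohomology sheaves of any object of $\cB$ lie in the category $\cB^\heartsuit$ of iterated extensions of the $E_i$.

\begin{lemma}\label{lem:points}
Let $H,H'$ be sheaves of finite length on $T\setminus X$. Then
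\[
\Hom^j_\cQ(H,H')=\Ext^j_T(H,H')\qquad\text{for } j\leq n-1.
\]
If $H$ and $H'$ are nonzero and have disjoint supports, then $\Hom^n_\cQ(H,H')\neq0$.
\end{lemma}

\begin{proof}
The group $\Hom^j(P_i,H')$ is nonzero exactly for $j=0$, and $\Hom^j(H,P_i)$ exactly for $j=n+1$. Apply Lemma~\ref{lem:quot} with $m=n+1$, taking $C=P_1$ in part (b).
\end{proof}

\begin{lemma}\label{lem:flat}
Let $F\in\cT$. Each cohomology sheaf $H$ of $F$ is locally free near $X$, and $H|_X\in\cB^\heartsuit$.
\end{lemma}

\begin{proof}
By induction it suffices to treat the top cohomology sheaf $H=H^b(F)$. The sheaf $H_0=H\otimes\O_X=H^b(F|_X)$ belongs to $\cB^\heartsuit$, so it is locally free. Moreover $H^{b-1}(F|_X)\in\cB^\heartsuit$ surjects onto $\Tor_1(H,\O_X)$.

Let $I$ be the ideal of $X$ in $T$. If all the surjections $H_0\otimes K^{-l}\to I^lH/I^{l+1}H$ are bijective, then $H$ is locally free near $X$ by the local flatness criterion. Otherwise, take the least $l\geq1$ for which there is a kernel. Then $H/I^lH$ is locally free over $\O_T/I^l$, and we have an exact sequence
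\[
\Tor_1(H,\O_X)\to\Tor_1(H/I^lH,\O_X)=H_0\otimes K^{-l}\to I^lH/I^{l+1}H .
\]
This produces a nonzero morphism $H^{b-1}(F|_X)\to H_0\otimes K^{-l}$, contrary to separatedness.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $Z\subset T$ be a closed subset disjoint from $X$. If $K$ is ample, then $Z$ is finite. If $X$ is a Dolgachev surface, then $Z$ is proper and lies over finitely many points of $\P^1$.
\end{lemma}

\begin{proof}
The set $Z$ contains no fiber of $\pi$. Let $\Gamma\subset Z$ be a closed integral curve, with closure $\overline\Gamma\subset\overline T$. On $\overline T$ we have $X\sim X_\infty+\pi^*K$. Hence $(K.\,\pi_*\overline\Gamma)=-(X_\infty.\,\overline\Gamma)\leq0$, with equality only if $\Gamma$ is complete. Both statements follow, since on a Dolgachev surface $K$ is a positive rational multiple of the fiber class.
\end{proof}

The proofs of both reconstruction theorems start from the same object.

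\begin{setup}\label{setup}
Let $Y$ be a second variety of dimension $n\geq2$ with a separated collection, and fix an equivalence $\cA_Y\simeq\cA_X$. Extend scalars to $k=\C(Y)$. Regard the generic point of $Y$ as a $k$-point $y$, and choose a $k$-point $q$ above $y$ in the total space of $K_Y$, outside the zero section. Let $Q\in\cQ(\cA_X)$ be the image of $\O_q\in\cQ(\cA_Y)$. Lemma~\ref{lem:points}, applied to $Y$, gives the following.
\begin{enumerate}[label=(Q\arabic*),leftmargin=32pt]
\item $\Hom^{j}(Q,Q)=0$ for $j<0$, $\End(Q)=k$, and $\dim\Hom^1(Q,Q)=n+1$.
\item $\Hom^j(Q,t^*Q)=0$ for $j\leq n-1$ and $t\neq1$.
\item If $\sigma\in\Aut(\bar k/\C)$ satisfies $\sigma^*Q_{\bar k}\simeq t^*Q_{\bar k}$ for some $t\in\bar k^\times$, then $\sigma$ fixes $k$ pointwise.
\end{enumerate}
Indeed, in (Q3) the conjugate of $q$ must be a rescaling of $q$, so $\sigma$ fixes $y$.
\end{setup}

\section{Varieties with ample canonical class}\label{sec:ample}

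In this section $K$ is ample, $n\geq2$, and the separated collection satisfies
\begin{equation}\label{eq:H1ample}
\Ext^1(E_i\otimes K^l,E_j)=0\qquad\text{for all $i,j$ and all $l\geq1$.}
\end{equation}

\begin{proposition}\label{prop:heart}
The sheaves of finite length on $T\setminus X$ form the heart of a bounded t-structure on $\cQ$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:points}, these sheaves form a full abelian subcategory of $\cQ$ which is closed under extensions and has no negative $\Ext$ groups. By \cite[1.3.13--14]{BBD}, it remains to show that they generate $\cQ$. By Lemma~\ref{lem:flat}, it is enough to generate a sheaf $H$ which is locally free near $X$, with $H_0=H|_X\in\cB^\heartsuit$.

The kernel and cokernel of $H\to H^{\vee\vee}$ are supported away from $X$, so they have finite length by Lemma~\ref{lem:closed}. We claim that $H^{\vee\vee}\simeq\pi^*H_0$. This finishes the proof, as $\pi^*H_0\in\cC$.

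Let $\cW=\mathcal Hom(\pi^*H_0,H^{\vee\vee})$. By \eqref{eq:H1ample}, the identity of $H_0$ extends to a section of $\cW$ on every infinitesimal neighborhood of $X$. The variety $T$ is the complement of the vertex in the normal projective cone over $(X,K)$, and $X$ is an ample Cartier divisor on this cone. Extend $\cW$ to a reflexive sheaf on the cone. It has depth at least two at every closed point, so $H^1(\cW(-lX))=0$ for $l\gg0$ \cite[Exp.~XII]{SGA2}. Thus the identity of $H_0$ extends to a morphism $\pi^*H_0\to H^{\vee\vee}$. This is an isomorphism near $X$, hence outside a finite set, hence everywhere by reflexivity.
\end{proof}

\begin{theorem}\label{thm:ample}
Let $Y$ be an $n$-dimensional variety with a separated collection. If $\cA_Y\simeq\cA_X$, then $Y$ is birational to $X$. If in addition $K_Y$ is ample, then $Y\simeq X$.
\end{theorem}

\begin{proof}
Take $Q$ as in Setup~\ref{setup}. Let $H^a$ and $H^b$ be its lowest and highest nonzero cohomology objects for the t-structure of Proposition~\ref{prop:heart}. Choose $t\in\C^\times$ such that the supports of all $H^i$ are disjoint from those of all $t^*H^{i'}$. Then $t\neq1$. By Lemma~\ref{lem:points}, $\Hom^j_\cQ(H^i,t^*H^{i'})=0$ for $j<n$. Therefore
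\[
\Hom^{n+a-b}_\cQ(Q,t^*Q)=\Hom^n_\cQ(H^b,t^*H^a)\neq0 .
\]
By (Q2), $a=b$. Since $\End(Q)=k$, the object $Q$ is a shift of $\O_p$ for a $k$-point $p$ of $T\setminus X$.

Put $x=\pi(p)\in X(k)$. An automorphism of $\bar k/\C$ that fixes $x$ rescales $p$, so it fixes $k$ by (Q3). Hence the field of definition of $x$ over $\C$ is all of $k$. As $k$ has transcendence degree $n$, we get $\C(X)\simeq k=\C(Y)$. The last statement is the uniqueness of canonical models.
\end{proof}

\begin{corollary}\label{cor:ample}\
\begin{enumerate}
\item Let $X,Y$ be canonically polarized varieties of the same dimension $n\geq2$, with exceptional structure sheaves. If $\O_X^\perp\simeq\O_Y^\perp$, then $X\simeq Y$.
\item Let $X,Y$ be fake projective planes, each with an exceptional collection $\O,L^{-1},L^{-2}$, where $3L$ is numerically equivalent to the canonical class, as in \cite{GKMS}. If the two complements are equivalent, then $X\simeq Y$.
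\end{enumerate}
\end{corollary}

\begin{proof}
In both cases there are no nonzero morphisms between distinct members of the collection, and $lK+E_i-E_j$ is ample for $l\geq1$. Kodaira vanishing gives separatedness and \eqref{eq:H1ample}.
\end{proof}

\section{Dolgachev surfaces}\label{sec:Dol}

Throughout this section, $f\colon X\to\P^1$ is a Dolgachev surface with irreducible fibers. The separated collection $E_1,\ldots,E_r$ consists of line bundles, and we put $d_i=(K.E_i)$. We assume that
\begin{equation}\label{eq:H1Dol}
H^1(E_j-E_i-lK)=0\qquad\text{for all $l\geq0$ whenever $d_j<d_i$.}
\end{equation}
For $U\subset\P^1$, let $T_U$ be its preimage in $T$. If $\eta$ is the generic point of $\P^1$, then $T_\eta\simeq X_\eta\times\mathbb A^1$. A morphism in $\Db(T)$ is \emph{locally trivial} if it vanishes on $T_U$ for every affine open set $U$. It is \emph{vertical} if it vanishes on $T_U$ for some nonempty open set $U$, or equivalently on $T_\eta$.

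\subsection{Morphisms between the bundles $P_i$}

\begin{lemma}\label{lem:arrows}
Let $D=E_j-E_i$ and $l\geq0$.
\begin{enumerate}
\item If $d_j>d_i$, then $\Hom^*(P_i,P_j)$ is concentrated in degree $1$. It is nonzero and consists of locally trivial morphisms.
\item If $d_j<d_i$, the same holds in degree $2$. Moreover, $f_*(D-lK)=0$ and $H^0(R^1f_*(D-lK))=0$.
\item If $d_j=d_i$ and $i\neq j$, then $Rf_*(D-lK)=0$.
\item We have $H^0(R^1f_*K^{-l})=0$, and $\Hom^1(P_i,P_i)$ contains a nonzero locally trivial morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:PP} and the Leray spectral sequence of $f$. Classes coming from $H^1(\P^1,-)$ are locally trivial. Note also that $\chi(D-lK)=\chi(D)-l(K.D)$.

In (a), $D-lK$ has positive degree on the fibers, so $R^1f_*(D-lK)=0$. It has no sections, and its Euler characteristic is negative for large $l$. In (b), the degree is negative, so $f_*(D-lK)=0$. Now use \eqref{eq:H1Dol} and the fact that the Euler characteristic is positive for large $l$.

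In (c), one of $\pm D$ is acyclic and $(K.D)=0$. Hence $D^2=-2$ and $\chi(D-lK)=0$. Divisors supported on fibers have square zero, so $D$ is nontrivial on $X_\eta$. Thus $f_*(D-lK)=0$, and $R^1f_*(D-lK)$ is a torsion sheaf of length $-\chi(D-lK)=0$.

For (d), the normal bundle of a reduced multiple fiber has order equal to the multiplicity. So $h^0(K^{-l})=1$ on every scheme-theoretic fiber, and $f_*K^{-l}=\O(e_l)$ and $R^1f_*K^{-l}$ are line bundles. Since $\chi(K^{-l})=1$, the latter is $\O(e_l-1)$. Finally $e_l\leq0$, and $e_l\to-\infty$ as $l\to\infty$.
\end{proof}

\subsection{Restriction to the generic fiber}

Put $\cR=\bigoplus_{l\geq0}f_*K^{-l}$ and $S=\Spec_{\P^1}\cR$. A power of $K$ is a pull back from $\P^1$. Hence $S$ is an integral surface, affine over $\P^1$, and the natural morphism $g\colon T\to S$ is proper. The ideal $\cR_{\geq1}$ defines a section of $S\to\P^1$, whose preimage in $T$ is $X$ as a set. We call it the zero section.

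\begin{lemma}\label{lem:split}
For $F\in\cT$, there is an isomorphism
\[
F|_{T_\eta}\simeq\bigoplus_{i,b}P_i^{\oplus a_{ib}}[-b]\big|_{T_\eta},
\]
where $a_{ib}$ is the multiplicity of $E_i$ in $H^b(F|_X)$.
\end{lemma}

\begin{proof}
The groups $\Ext^{\geq2}$ between vector bundles on $T_\eta$ vanish. By Lemma~\ref{lem:flat}, it therefore suffices to treat a sheaf $H\in\cT$. We argue by induction on the rank of $H_0=H|_X$. If $H_0=0$, then $H|_{T_\eta}=0$ by Lemma~\ref{lem:closed}.

Otherwise, choose a composition factor $E_i$ of $H_0$ with $d_i$ maximal. Since $\Ext^1(E_i,E_j)=0$ whenever $d_j\leq d_i$, there is a subbundle $E_i^{\oplus a}\subset H_0$ whose quotient has no factor $E_i$. Put $G=P_i^\vee\otimes H$ and $G_l=G/I^lG$, where $I$ is the ideal of $X$. Lemma~\ref{lem:arrows} gives, for $l\geq0$,
\begin{equation}\label{eq:G}
f_*(G_1\otimes K^{-l})=(f_*K^{-l})^{\oplus a},\qquad H^0\bigl(R^1f_*(G_1\otimes K^{-l})\bigr)=0 .
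\end{equation}

We claim that $f_*G_l$ is locally free of rank $a$ over $\cR/\cR_{\geq l}$, with reduction $f_*G_1=\O_{\P^1}^{\oplus a}$. Suppose this holds for $l$. The connecting homomorphism
\[
f_*G_l\to R^1f_*(G_1\otimes K^{-l})
\]
is $\cR$-linear, and its target is annihilated by $\cR_{\geq1}$. So it factors through $\O_{\P^1}^{\oplus a}$, and it vanishes by \eqref{eq:G}. Local bases therefore lift to $f_*G_{l+1}$. By the first equality in \eqref{eq:G}, the lifts are bases. This proves the claim.

By the theorem on formal functions, $\cW=g_*G$ is locally free of rank $a$ near the zero section. Moreover, the evaluation morphism $P_i\otimes g^*\cW\to H$ restricts on $X$ to the inclusion $E_i^{\oplus a}\subset H_0$. Its cokernel $H'$ lies in $\cT$ and has smaller rank. Its kernel, and the locus where $g^*\cW$ is not locally free, are disjoint from $X$. By Lemma~\ref{lem:closed}, neither meets $T_\eta$. Vector bundles on $S_\eta\simeq\mathbb A^1$ are trivial, so on $T_\eta$ we obtain
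\[
0\to P_i^{\oplus a}\to H\to H'\to0 .
\]
By induction, $H'|_{T_\eta}$ is a sum of bundles $P_j$ with $j\neq i$ and $d_j\leq d_i$. For these, $H^1(X_\eta,E_i-E_j)=0$. Hence the sequence splits.
\end{proof}

\begin{lemma}\label{lem:H1S}
If $\cW$ is a coherent sheaf of positive rank on $S$, then $H^1(S,\cW)\neq0$.
\end{lemma}

\begin{proof}
The pull back of $\O_{\P^1}(1)$ is ample on $S$, so there is a nonzero morphism $\cW\to\O_S(e)$ for some $e$. Its cokernel is supported in dimension at most one, and so has finite-dimensional $H^1$. On the other hand, $H^1(\O_S(e))=\bigoplus_lH^1(\P^1,\O(e_l+e))$ is infinite-dimensional. Since $H^2$ vanishes on $S$, the image of $H^1(\cW)$ in this space has finite codimension.
\end{proof}

\subsection{Objects which behave like points}

The next proposition is the main step. It lifts the object $Q$ from the quotient category back to $T$.

\begin{proposition}\label{prop:lift}
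Let $Q\in\cQ$. Assume that, for some $t_0\in k^\times$, we have $\Hom^j_\cQ(Q,t_0^*Q)=0$ for all $j\leq1$. Then $Q$ is represented by a complex $F$ whose support is disjoint from $X$, and
\[
\Hom^j_T(F,t^*F)=\Hom^j_\cQ(Q,t^*Q)\qquad\text{for all $j\leq1$ and $t\in k^\times$.}
\]
\end{proposition}

\begin{proof}
Choose a representative $F\in\cT$ for which the sum of the ranks of the cohomology sheaves is minimal.

\smallskip
\noindent\textbf{Step 1.} \emph{All morphisms $P_i\to F[b]$ and $F\to P_i[b]$ are vertical.}

Let $y\colon P_i\to F[b]$. Its cone represents $Q[b]$. If $P_i\to H^b(F)$ were generically nonzero, the cone would have smaller total rank. So this map vanishes near $X$. By Lemma~\ref{lem:split}, the cone of $y$ is then isomorphic to $F[b]\oplus P_i[1]$ on $T_\eta$.

Apply $\Hom^*_{T_\eta}(P_i,-)$ to the triangle of $y$. By the same lemma, all terms are free modules of finite rank over $\O(S_\eta)$. Comparing ranks shows that the map induced by $y$ has rank zero, so it vanishes. Evaluating it on the identity gives $y|_{T_\eta}=0$. The proof for morphisms $F\to P_i[b]$ is dual.

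\smallskip
\noindent\textbf{Step 2.} \emph{Choice of a t-structure on $\cC$.}

Define a weighted directed graph on $\{1,\ldots,r\}$. There is an edge $j\to i$ of weight $0$ if $j=i$ or $d_j<d_i$. There is an edge of weight $1$ if $d_j>d_i$. There are no other edges. By Lemma~\ref{lem:arrows}, an edge $j\to i$ of weight $w$ carries a nonzero locally trivial class in $\Hom^{1+w}(P_j,P_i)$, and there are no morphisms of lower degree except scalars. If there is no edge, then $\Hom^*(P_j,P_i)$ vanishes on every $T_U$.

Let $\alpha_i,\beta_i\in\Z\cup\{\infty\}$ be the lowest degrees in which $\Hom^*(P_i,F)$ and $\Hom^*(F,P_i)$ are nonzero. These numbers are the same for $t^*F$. Let $m$ be the minimum of $3$ and of all the numbers
\begin{equation}\label{eq:path}
\beta_j+w(\gamma)+\alpha_i ,
\end{equation}
where $\gamma$ is a path from $j$ to $i$, of total weight $w(\gamma)$. Fix a large integer $s_\infty$. Let $s_j$ be the minimum of $s_\infty$ and of all the numbers $w(\gamma)+\alpha_i$, for paths $\gamma$ from $j$ to any vertex $i$. Then
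\[
s_j\leq\alpha_j,\qquad m\leq\beta_j+s_j,\qquad s_j\leq w+s_i\ \text{ for each edge $j\to i$ of weight $w$.}
\]
Put $P'_j=P_j[-s_j]$. By the third inequality, the $P'_j$ are simple-minded. By the first two, Lemma~\ref{lem:quot} applies to the resulting t-structure on $\cC$, to the pair $(F,t^*F)$ and to the integer $m$.

\smallskip
\noindent\textbf{Step 3.} \emph{We have $m=3$.}

Suppose $m\leq2$. Choose a path $\gamma$ from $j$ to $i$ for which \eqref{eq:path} equals $m$. If there is an edge $j\to i$, we may take $\gamma$ to be this edge; this includes the case $j=i$. Otherwise $d_j=d_i$, and we may take $\gamma$ to be $j\to l\to i$ with $d_l\neq d_i$. By minimality, $s_i=\alpha_i$ and $\beta_j+s_j=m$, and the third inequality of Step~2 is an equality along $\gamma$. So, writing $F'=t_0^*F$, there are nonzero morphisms
\[
y\colon P'_i\to F',\qquad x\colon F\to P'_j[m],
\]
and every edge of $\gamma$ carries a nonzero locally trivial class of degree one between the corresponding objects $P'$.

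These classes define an object $C$ of the heart with simple socle $P'_i$ and with quotient $P'_j$. For a single edge, $C$ is the corresponding extension. For two edges, let $C_1$ be the extension of $P'_l$ by $P'_i$. Then $\Hom^1(P'_j,C_1)=\Hom^1(P'_j,P'_l)$, both on $T$ and on each $T_U$, and we let $C$ be the resulting extension of $P'_j$ by $C_1$. In both cases, $C$ splits into the direct sum of its composition factors on $T_U$, for every affine $U$.

By Step~1, $x$ and $y$ vanish outside the preimage $Z\subset T$ of a finite subset of $\P^1$. In the derived category of quasi-coherent sheaves, they therefore lift to
\[
x_Z\colon F\to R\Gamma_Z(P'_j)[m],\qquad y_Z\colon P'_i\to R\Gamma_Z(F').
\]
Choose an affine $U$ with $Z\subset T_U$. On $T_U$, choose a section $\iota\colon P'_j\to C$ and a retraction $\rho\colon C\to P'_i$ with $\rho\iota=0$. Define
\[
\tilde x\colon F\xrightarrow{x_Z}R\Gamma_Z(P'_j)[m]\xrightarrow{\iota}R\Gamma_Z(C)[m]\to C[m],\qquad
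\tilde y\colon C\xrightarrow{y_Z\rho}R\Gamma_Z(F')\to F'.
\]
This makes sense because $R\Gamma_Z$, and morphisms into $R\Gamma_Z(F')$, depend only on restrictions to $T_U$. The morphism $\tilde x$ lifts $x$, so it is nonzero. The morphism $\tilde y$ extends $y$, so it is nonzero on every nonzero subobject of $C$. Finally $\tilde y[m]\circ\tilde x=0$, because $\rho\iota=0$. By Lemma~\ref{lem:quot}(b), $\Hom^{m-1}_\cQ(Q,t_0^*Q)\neq0$. This contradicts the hypothesis.

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

Since $m=3$, Lemma~\ref{lem:quot}(a) gives the asserted equalities. Suppose that $F|_X\neq0$. By Lemma~\ref{lem:split}, some $P_i[-b]$ is a summand of $F$ on $T_\eta$. Then $R^bg_*(P_i^\vee\otimes F)$ and $R^{-b}g_*(F^\vee\otimes P_i)$ have positive rank on $S$. Lemma~\ref{lem:H1S} and the Leray spectral sequence give $\alpha_i\leq b+1$ and $\beta_i\leq1-b$. Hence $m\leq\alpha_i+\beta_i\leq2$, a contradiction.
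\end{proof}

\subsection{The reconstruction theorem}

We recall two groups of results. First, a simple sheaf on an integral projective curve of arithmetic genus one is stable, and stable sheaves of given rank and degree are parametrized by a curve; see \cite{BK} for the singular case.

Second, let $\lambda_X$ be the least positive degree of a divisor on $X_\eta$. For $a>0$ and $\gcd(b,a\lambda_X)=1$, the relative moduli space $J_X(a,b)$ of stable sheaves of rank $a$ and degree $b$ on the fibers is a Fourier--Mukai partner of $X$ \cite{Br}. Up to isomorphism it depends only on $\pm b$ modulo $\lambda_X$, and it is isomorphic to $X$ if $b\equiv\pm1$ \cite[\S4]{BM}.

\begin{theorem}\label{thm:Dol}
Let $Y$ be a surface with a separated collection. If $\cA_Y\simeq\cA_X$, then $Y$ is birational to $J_X(a,b)$ for some $a>0$ and $b$ with $\gcd(b,a\lambda_X)=1$.
\end{theorem}

\begin{proof}
Take $Q$ as in Setup~\ref{setup}. By (Q2), Proposition~\ref{prop:lift} applies and gives a representative $F$. By Lemma~\ref{lem:closed}, the support of $F$ is proper and lies over finitely many points of $\P^1$. Since $\End_T(F)=k$, it lies over a single $k$-point $z$. Put $V=\pi_*F\in\Db(X)$. Multiplication by $\lambda$ gives an isomorphism $\varphi\colon V\to V\otimes K$.

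\smallskip
\noindent\textbf{Step 1.} \emph{Up to shift, $V$ is a simple sheaf on the reduced fiber over $z$.}

Trivialize $K^N$, where $N=m_1m_2$, near the fiber over $z$. The function $\lambda^N$ acts on $F$ by a scalar. Hence conjugation by $\varphi$ is an automorphism $\theta$ of $\Ext^*(V,V)$ with $\theta^N=1$. The standard triangle $\pi^*(V\otimes K^{-1})\to\pi^*V\to F$ identifies $\RHom_T(F,t^*F)$ with the fiber of $\theta-t$ on $\RHom_X(V,V)$, after possibly replacing $\theta$ by its inverse. Denoting eigenspaces of $\theta$ by subscripts, we get
\[
\dim\Hom^j_T(F,t^*F)=\dim\Ext^j(V,V)_t+\dim\Ext^{j-1}(V,V)_t .
\]
So (Q1) and (Q2) give $\End(V)=k$ and $\dim\Ext^1(V,V)=2$.

We now argue as in \cite{BM}. On a surface, the spectral sequence for $\Ext^*(V,V)$ gives
\[
\sum_b\dim\Ext^1(H^b(V),H^b(V))\leq\dim\Ext^1(V,V)=2 .
\]
A nonzero cohomology sheaf $H$ of $V$ satisfies $H\otimes K\simeq H$. Also $\chi(H,H)=0$, as the fiber is irreducible. By Serre duality, $\dim\Ext^1(H,H)=2\dim\End(H)\geq2$. Thus $V$ has only one cohomology sheaf, and we may assume that it is a sheaf.

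Let $\Gamma$ be the reduced fiber over $z$. Near $\Gamma$, the line bundle $\O_X(\Gamma)$ is isomorphic to $\O_X$ or to $K^{-1}$, by the canonical bundle formula. So the equation of $\Gamma$ induces a nilpotent endomorphism of the simple sheaf $V$. This endomorphism is zero, and $V$ is a sheaf on $\Gamma$.

\smallskip
\noindent\textbf{Step 2.} \emph{The field of moduli of $V$ is $k$.}

Let $\sigma\in\Aut(\bar k/\C)$ satisfy $\sigma^*V_{\bar k}\simeq V_{\bar k}$. The sheaf $F$ is determined by $(V,\varphi)$, and $\varphi$ is unique up to a scalar. Hence $\sigma^*F_{\bar k}\simeq t^*F_{\bar k}$ for some $t$. By (Q3), $\sigma$ fixes $k$.

If $z$ were defined over $\C$, the class of $V_{\bar k}$ would be determined by a $\bar k$-point of a complex curve. This is impossible, since $k$ has transcendence degree two. So $z$ maps to the generic point of the complex line $\P^1$. If $V$ is a skyscraper sheaf, it follows that $k\simeq\C(X)$, and we are done with $(a,b)=(1,1)$. Otherwise $V$ is a stable bundle on the generic fiber, of coprime rank $a$ and degree $b$. Then $k$ is the function field of the genus one curve $M$ over $\C(\P^1)$ which parametrizes such bundles on $X_\eta$.

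\smallskip
\noindent\textbf{Step 3.} \emph{We have $\gcd(b,a\lambda_X)=1$.}

The obstruction to a universal bundle on $X_\eta\times M$ lies in the Brauer group of $M$, which injects into that of $k$. It vanishes because $V$ is defined over $k$. The universal bundle defines an equivalence $\Db(M)\to\Db(X_\eta)$, as one checks over the algebraic closure. Let $c$ and $d$ be the rank and the degree of the image of $\O_M$. Then $\lambda_X$ divides $d$. Since $\chi(\O_M,\O_p)=1$ for a geometric point $p$, we have $cb-da=1$. This proves the claim. The curve $M$ is the generic fiber of $J_X(a,b)$, so the theorem follows.
\end{proof}

\begin{remark}
The hypotheses hold for the collection consisting of $\O_X$ alone. So, for a Dolgachev surface of any type with irreducible fibers, $\O_X^\perp$ determines $\Db(X)$ among such surfaces.
\end{remark}

\section{The phantoms on Dolgachev surfaces of type $(2,3)$}\label{sec:23}

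Cho and Lee \cite[\S5]{CL} construct Dolgachev surfaces of type $(2,3)$ carrying an exceptional collection of line bundles $G_0,\ldots,G_{11}$ with the following properties:
\begin{equation}\label{eq:CL}
\begin{gathered}
(K.G_0)=0,\quad (K.G_1)=\cdots=(K.G_9)=-1,\quad (K.G_{10})=-3,\quad (K.G_{11})=-6,\\
\Ext^p(G_i,G_j)=0\quad\text{for $i<j$ and $p\neq2$.}
\end{gathered}
\end{equation}
We call such a collection a \emph{Cho--Lee collection}. Line bundles deform uniquely with the surface, since $p_g=q=0$, and the conditions above are open. So these collections exist on all small deformations of the surfaces of \cite{CL}.

\begin{proposition}\label{prop:check}
Let $X$ be a Dolgachev surface of type $(2,3)$ with irreducible fibers and without rational multisections. Then a Cho--Lee collection on $X$ is separated and satisfies \eqref{eq:H1Dol}.
\end{proposition}

\begin{proof}
The classes $2K$ and $3K$ are those of the reduced multiple fibers. So $lK$ is effective for every $l\geq2$. Let $D=G_j-G_i$ and $l\geq0$.

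We first prove that $H^0(D-lK)=0$, unless $i=j$ and $l=0$. This is clear if $i=j$ or $(K.D)<0$. If $i\neq j$ and $(K.D)=0$, then $(D-lK)^2=-2$. An effective divisor in this class would be supported on fibers, which is impossible. If $(K.D)>0$, then $i>j$ and $D$ is acyclic. This settles every $l\neq1$. Suppose that $C\in|D-K|$. Then
\[
h^1(\O_C)=h^2(-C)=h^0(K+C)=h^0(D)=0 .
\]
So all components of $C$ are rational. One of them is a multisection, since $(K.C)>0$. This is a contradiction.

Now let $(K.D)<0$. Then $i<j$, so $H^1(D)=0$ by \eqref{eq:CL}, and $H^1(D+K)=H^1(-D)^*=0$. A line bundle of negative fiber degree has no sections on a divisor supported on fibers. Hence multiplication by a section of $lK$ embeds $H^1(D-lK)$ in $H^1(D)$ for $l\neq1$. Likewise, a section of $2K$ embeds $H^1(D-K)$ in $H^1(D+K)$.
\end{proof}

The vanishing of $H^0(D-K)$ is also stated in the pseudoheight computation of \cite{CL}; the proof above does not use that statement.

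\begin{theorem}\label{thm:phantom}
Let $X$ be a Dolgachev surface of type $(2,3)$ with irreducible fibers and without rational multisections. These conditions hold for a very general deformation of the surfaces of \cite{CL}. Let $\cA_X$ be the complement of a Cho--Lee collection on $X$.
\begin{enumerate}
\item The category $\cA_X$ is a phantom.
\item If $\cA_X$ is equivalent to the complement of a separated collection on a surface $Y$, then $Y$ is birational to $X$.
\item If $X'$ is another surface as above and $\cA_{X'}\simeq\cA_X$, then $X'\simeq X$.
\end{enumerate}
\end{theorem}

\begin{proof}
A very general deformation has irreducible fibers, since its Jacobian has twelve nodal fibers. It has no rational multisections by Proposition~\ref{prop:rational}.

As in \cite{CL}, $K_0(X)\simeq\Z^{12}$ and the Hochschild homology of $X$ has dimension $12$. So both invariants vanish for $\cA_X$. By Proposition~\ref{prop:check} and Lemma~\ref{lem:points}, $\cQ(\cA_X)\neq0$, and hence $\cA_X\neq0$. This proves (a).

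The class of a fiber is $6K$ and $(K.G_1)=-1$, so $\lambda_X=6$. Every integer coprime to $6$ is congruent to $\pm1$ modulo $6$. Thus every $J_X(a,b)$ in Theorem~\ref{thm:Dol} is isomorphic to $X$, and (b) follows from that theorem and Proposition~\ref{prop:check}. Part (c) follows from (b) and the uniqueness of minimal models.
\end{proof}

\section{Appendix}

\subsection{Rational multisections}
A Dolgachev surface with smooth multiple fibers is obtained from its Jacobian $J\to\P^1$, a rational elliptic surface, by two logarithmic transformations. They are given by smooth fibers $J_{z_1},J_{z_2}$ and by points $\tau_i\in J_{z_i}$ of order $m_i$. These data can be moved in families, and every Dolgachev surface has small deformations for which they are very general \cite[Chapter~I]{FM}. The following statement is an analogue of Ulmer's theorem \cite{Ul} on elliptic surfaces with a section.

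\begin{proposition}\label{prop:rational}
Fix $J$. If $z_1$ and $z_2$ are very general, then no rational curve on $X$ dominates $\P^1$.
\end{proposition}

\begin{proof}
The existence of such a curve is preserved under specialization. The parameter space is finite \'etale over the space of pairs $(z_1,z_2)$. So it suffices to treat one pair, over an algebraically closed extension of $\C$, with arbitrary $\tau_1,\tau_2$. Choose a coordinate $z$ with $J_0$ smooth. Let $L$ be the completed algebraic closure of $\C((s))$, and take $z_1=0$ and $z_2=s$.

Put $N=m_1m_2$. The Tate--Shafarevich group of $J$ is trivial, so the class of the generic fiber of $X$ is killed by $N$. Lift it to $\xi\in H^1(L(z),J[N])$. On the disc $|z|\leq|s|^{1/2}$, the group scheme $J[N]$ is constant. The class $\xi$ is ramified there only at $0$ and $s$, with local monodromies of orders $m_1$ and $m_2$. Units on this disc are $N$-th powers. Hence, on the disc, $\xi$ is the class of the Kummer covering
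\[
u^{m_1}=z,\qquad v^{m_2}=z-s,
\]
with its Galois group embedded in $J_0[N]$.

Consider the Gauss valuation of $L(z)$ in the coordinate $w=z/s$. Its residue field is $\C(w)$, and $J$ has good reduction $J_0$ there. The reduction $\bar\xi\in H^1(\C(w),J_0[N])$ of $\xi$ is the class of the covering $u^{m_1}=w$, $v^{m_2}=w-1$. This is an irreducible curve of genus $(m_1-1)(m_2-1)/2>0$.

Suppose that $X$ has a point over a finite extension $L'$ of $L(z)$ which is rational over $L$. Then $\xi|_{L'}$ is the Kummer class of some $P\in J(L')$. Extend the valuation to $L'$. Its residue field $\kappa$ is rational over $\C$, by the ruled residue theorem \cite{Oh}. The reduction of $P$ lies in $J_0(\kappa)=J_0(\C)$, so it is divisible by $N$. Therefore $\bar\xi$ vanishes over $\kappa$. So $\kappa$ contains the function field of a curve of positive genus, contrary to L\"uroth's theorem.
\end{proof}

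\end{document}
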